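\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem*{theor}{Theorem}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Id}{Id}

\title[BS-actions with a pseudo-Anosov element]{Faithful Baumslag-Solitar actions on surfaces with a pseudo-Anosov element exist, but are not smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37C85, 37E30; Secondary: 37D20.}
\keywords{Actions on surfaces, Baumslag-Solitar group, pseudo-Anosov, finite orbits.}

\begin{document}

\begin{abstract}
Let $h$ be an Anosov or pseudo-Anosov homeomorphism of a closed oriented surface, with stretch factor $\lambda$, and let $n\geq 2$. We prove that there is a homeomorphism $f$ of infinite order with $hfh^{-1}=f^n$ if and only if $\lambda<n$ and $h$ preserves an orientation of its unstable foliation. This answers a question of Alonso, Guelman and Xavier. Up to an isometry of finite order, $f$ is the time one of a flow along the unstable leaves, and we determine which sets occur as $\Per(f)$.

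Guelman and Liousse showed that such an action of $BS(1,n)$ has a finite orbit when $f$ is $C^1$. We show that in genus at least $2$ this holds with no regularity assumption, and that on the torus it fails for homeomorphisms. We also show that $f$ is never $C^1$, nor even Lipschitz, in the flat coordinates of $h$, and that no faithful $C^{1+\alpha}$-action of $BS(1,n)$ on a closed oriented surface contains an expansive element.
\end{abstract}

\maketitle

\section{Introduction and statements}

For $n\geq 2$, the solvable Baumslag-Solitar group is
$$BS(1,n)=\langle \mathsf a,\mathsf b \mid \mathsf a\mathsf b\mathsf a^{-1}=\mathsf b^n\rangle\simeq \ZZ[1/n]\rtimes\ZZ .$$
Its differentiable actions in dimension one have been classified (see \cite{BW}, \cite{BMNR}). On closed surfaces the situation is more flexible: Guelman and Liousse \cite{GL1} gave smooth actions on $\TT^2$ without finite orbit. One may then ask which of the classical surface maps can belong to such an action. This paper deals with pseudo-Anosov maps.

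\medskip

We write $\langle f,h\rangle$ for an action of $BS(1,n)$ by homeomorphisms satisfying $hfh^{-1}=f^n$. The normal closure of $f$ consists of the commuting maps $f^{m/n^k}:=h^{-k}f^mh^k$. The action is faithful if and only if $f$ has infinite order. Indeed, if $f$ has infinite order and $h^kf^t=\Id$, then $h^k$ commutes with $f$, so $k=0$, and then $t=0$.

Throughout, $S$ is a closed connected oriented surface, and ``pseudo-Anosov'' includes the Anosov case on the torus. The two results closest to ours are the following.

\begin{theor}[Alonso, Guelman, Xavier \cite{AGX}]
If $h$ is pseudo-Anosov with stretch factor $\lambda>n$, then $\langle f,h\rangle$ is not faithful. The same holds for every $\lambda$ if $S=\TT^2$ and $f$ preserves area.
\end{theor}

\begin{theor}[Guelman, Liousse \cite{GL2}]
If $\langle f,h\rangle$ is faithful, $h$ is pseudo-Anosov and $f$ is a $C^1$-diffeomorphism, then the action has a finite orbit, made of singularities of $h$. In particular $S\neq\TT^2$.
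\end{theor}

It is asked in \cite{AGX} whether the first theorem extends to $\lambda<n$. The second one leaves open whether the actions it describes exist in higher genus, and whether differentiability is needed. We answer these three questions.

Among later works, Alonso, Guelman, Rivas and Xavier \cite{AGRX} studied planar actions with $h$ linear. Hurtado and Xue \cite{HX} classified smooth actions of certain abelian-by-cyclic groups on $\TT^2$ with an Anosov element, and proved a Tits alternative for groups of $C^1$-diffeomorphisms containing such an element. Bowden, Hensel and Webb \cite{BHW} extended this alternative: a group of orientation preserving homeomorphisms which contains a pseudo-Anosov map either contains a non-abelian free group or virtually preserves a foliation.

\medskip

Before stating the results, we fix notations and list the facts that will be used.

\medskip

\noindent{\bf Notations.} A homeomorphism $h$ is {\em pseudo-Anosov} with stretch factor $\lambda>1$ if $S$ has a flat metric $d$, with a finite set $\Sigma$ of cone points of angles $k\pi$, $k\geq3$, such that in flat charts $(u,s)$, defined up to sign and translation, $h$ has linear part $(u,s)\mapsto(\pm\lambda u,\pm\lambda^{-1}s)$. No smooth structure is given in advance. The set $\Sigma$ is empty exactly when $S=\TT^2$, and then $h$ is linear for a suitable origin.

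\begin{itemize}
\item The horizontal and vertical lines form the unstable and stable foliations $\mathcal F^u$ and $\mathcal F^s$. The leaf of $q\in \Sigma$ is the union of $q$ and all its prongs.
\item A {\em segment} is a compact arc of a leaf, disjoint from $\Sigma$. Its flat length is $|I|$. A {\em half-leaf} is an infinite ray in a leaf, disjoint from $\Sigma$.
\item The {\em unstable separatrices} of a periodic point $q$ are the components of its unstable leaf minus $q$.
\item On the universal cover $\tilde S$, we denote by $d_u(x,y)$ and $d_s(x,y)$ the infima of $\int|du|$ and $\int|ds|$ over paths from $x$ to $y$.
\end{itemize}

\medskip

\noindent{\bf Properties.} The following facts are classical (see \cite{FLP}, \cite{FM}, \cite{St}).

\begin{enumerate}
\item[(P1)] No leaf contains a loop or two singularities. For every $\epsilon>0$, all sufficiently long segments are $\epsilon$-dense in $S$. Periodic points are dense. A forward orbit which accumulates only on $\Sigma$ lies in stable leaves of points of $\Sigma$.
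\item[(P2)] The leaves in $\tilde S$ are convex, properly embedded lines or stars. One has $\max(d_u,d_s)\leq d\leq d_u+d_s$. Moreover $d_s(x,y)=0$ (resp. $d_u(x,y)=0$) if and only if $x,y$ are on the same unstable (resp. stable) leaf. Lifts of $h$ multiply $d_u$ by $\lambda$ and $d_s$ by $\lambda^{-1}$.
\item[(P3)] Each foliation has a unique transverse measure, up to a constant factor.
\item[(P4)] If an arc $\gamma\subset\tilde S$ is not contained in a stable leaf, there is a nondegenerate unstable segment $J$, each point of which is joined to $\gamma$ by a stable segment of length at most $1$. (Take a subarc lying in a small flat rectangle, on which $u$ is not constant.)
\end{enumerate}

By (P1), a compact $h$-invariant set other than $S$ contains no nondegenerate unstable segment.

\medskip

\noindent{\bf Definitions.} An {\em $n$-flow} for $h$ is a nontrivial continuous flow $(\varphi_t)_{t\in\RR}$ on $S$ which moves points along unstable leaves and satisfies $h\varphi_th^{-1}=\varphi_{nt}$.

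A compact $h$-invariant set $K$, with $\emptyset\neq K\neq S$, is {\em admissible} if it contains $\Sigma$ and if every unstable separatrix of every periodic point of $K$ meets $K$. By invariance, such a separatrix then meets $K$ arbitrarily close to its origin.

\begin{theo}\label{Th1}
Let $\langle f,h\rangle$ be a faithful action of $BS(1,n)$ on $S$ by homeomorphisms, where $h$ is pseudo-Anosov with stretch factor $\lambda$.

{\bf 1.} The foliation $\mathcal F^u$ is orientable, $h$ preserves its orientation, and $\lambda<n$.

{\bf 2.} One has $f=\tau\circ\varphi_1$, where $(\varphi_t)$ is an $n$-flow and $\tau$ is a flat isometry of finite order commuting with it.

{\bf 3.} The set $K=\Per(f)$ is admissible, and $K=\Fix(\varphi_t)$ for every $t\neq0$.
\end{theo}

There is no other obstruction.

\begin{theo}\label{Th2}
Let $h$ be a pseudo-Anosov homeomorphism with stretch factor $\lambda<n$, which preserves an orientation of $\mathcal F^u$. Then admissible sets exist. For each admissible set $K$, there is an $n$-flow such that $f=\varphi_1$ and $h$ generate a faithful action of $BS(1,n)$ with $\Fix(f)=\Per(f)=K$.
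\end{theo}

These actions cannot be regular.

\begin{theo}\label{Th3}
An action $\langle f,h\rangle$ of $BS(1,n)$ on $S$ with $h$ pseudo-Anosov is not faithful in any of the following cases.

{\bf 1.} For the flat metric, either $\limsup_{y\to x}d(f(x),f(y))/d(x,y)<\infty$ for all but countably many $x$, or $f$ is $\alpha$-H\"older for some $\alpha>\frac{\sqrt5-1}2$.

{\bf 2.} For some smooth structure, $f$ is a $C^1$-diffeomorphism and $h$ is a $C^1$ Anosov diffeomorphism.

{\bf 3.} For some smooth structure, $f$ is a $C^1$-diffeomorphism and $h$ is a $C^{1+\alpha}$-diffeomorphism, $\alpha>0$.
\end{theo}

With the conventions of \cite{FM}, which are used in \cite{GL2}, flat charts are smooth outside $\Sigma$. So item 1 shows that the actions considered in the theorem of Guelman and Liousse do not exist, in any genus.

\begin{coro}\label{cor1}
A pseudo-Anosov homeomorphism $h$ is the conjugating generator of a faithful action of $BS(1,n)$ if and only if $\lambda<n$ and $h$ preserves an orientation of $\mathcal F^u$.
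\end{coro}

\begin{coro}\label{cor2}
If $S$ has genus at least $2$, every faithful action of $BS(1,n)$ by homeomorphisms with a pseudo-Anosov element has a finite orbit. If this element is $h$, then $\Sigma$ is invariant under the whole group.

On the other hand, every hyperbolic automorphism $h$ of $\TT^2$ with an eigenvalue in $(1,n)$ is the conjugating generator of a faithful action without finite orbit.
\end{coro}

The second part applies to $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ for every $n\geq2$, and to $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ for every $n\geq3$.

\begin{coro}\label{cor3}
No faithful action of $BS(1,n)$ on $S$ by $C^{1+\alpha}$-diffeomorphisms, $\alpha>0$, contains an expansive element.
\end{coro}

We do not know whether Corollary \ref{cor3} holds in class $C^1$ when the expansive element is not Anosov, nor whether $f$ can be H\"older with a small exponent.

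\section{Proof of Theorem \ref{Th1}.}\label{Pf1}

As in \cite{AGX}, we lift the action and measure displacements with the transverse measures. Lemmas \ref{lift} and \ref{stable} are variants of results of that paper. That some foliation is virtually preserved also follows from \cite{BHW}. We give a direct proof of the more precise statement that we need.

\subsection{Invariance of the unstable leaves.}

\begin{lemm}\label{lift}
There are $N\geq1$, a lift $H$ of $h$, and a lift $G$ of $g=f^N$ commuting with the deck transformations, such that $HGH^{-1}=G^n$.
\end{lemm}

\begin{proof}
Suppose that the genus is at least $2$. Elements of infinite order of the mapping class group are undistorted \cite{FLM}. Since $h^{2k}f^2h^{-2k}=f^{2n^{2k}}$, some power $g=f^N$ is isotopic to the identity. Such a map has a unique lift $G$ commuting with the deck group. For any lift $H$ of $h$, both $HGH^{-1}$ and $G^n$ are lifts of $g^n$ with this property, so they are equal.

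On the torus, $f_*\in GL(2,\ZZ)$ is conjugate to $f_*^n$, so its eigenvalues are roots of unity and some power $f_*^m=\Id+E$ is unipotent. The matrices $E$ and $nE$ are conjugate in $GL(2,\ZZ)$, so their entries have the same greatest common divisor, and $E=0$. Let $G_0$ be a lift of $f^m$ and $H$ the linear lift of $h$. Then $HG_0H^{-1}=G_0^n+v$ with $v\in\ZZ^2$. As $n$ is not an eigenvalue of $H$, there are $j\geq1$ and $w\in\ZZ^2$ with $nw-Hw=jv$. We take $G=G_0^j+w$.
\end{proof}

We set
$$A(x)=d_s(x,G(x)),\qquad B(x)=d_u(x,G(x)).$$
These functions are continuous and invariant under the deck group, so we also regard them as functions on $S$. From $G^{n^k}=H^kGH^{-k}$ we get
\begin{equation}\label{small}
d_s(x,G^{n^k}(x))\leq\lambda^{-k}\max A\qquad (x\in \tilde S,\ k\geq0).
\end{equation}

\begin{lemm}\label{const}
If $A$ (resp. $B$) is constant, then it is zero.
\end{lemm}

\begin{proof}
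In genus at least $2$, $G$ has a fixed point. Otherwise the direction from $x$ to $G(x)$, for a hyperbolic metric, would define a nonvanishing vector field on $S$.

On the torus, $u$ and $s$ are linear forms on $\tilde S$. If $A$ is constant, then $s\circ G-s$ is a constant $c$, and the relation gives $nc=\pm\lambda^{-1}c$. If $B$ is constant, we get in the same way $nc=\pm\lambda c$. Since $\lambda\neq n$ on the torus, $c=0$ in both cases.
\end{proof}

\begin{lemm}\label{stable}
Every stable half-leaf of $\tilde S$ contains a segment whose image under $G$ is not contained in a stable leaf.
\end{lemm}

\begin{proof}
Otherwise, by (P2), $B$ is constant on this half-leaf, whose projection is dense. So $B=0$ by Lemma \ref{const}, and $G$ preserves every stable leaf. On a regular stable leaf, $G$ is a homeomorphism of the line with bounded displacement, hence increasing. By \eqref{small}, $G^{n^k}(x)\to x$, which forces $G(x)=x$. Regular leaves are dense, so $g=\Id$. This contradicts faithfulness.
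\end{proof}

\begin{prop}\label{leaves}
The map $G$ preserves every unstable leaf.
\end{prop}

\begin{proof}
Put $G_k=G^{n^k}$. Since $G_k$ commutes with $G$, we have $A(G_k(x))=d_s(G_k(x),G_k(G(x)))$. Hence \eqref{small} gives
$$|A(G_k(x))-A(x)|\leq2\lambda^{-k}\max A .$$
Let $\gamma$ be a stable segment given by Lemma \ref{stable}. The diameter of $H^k(\gamma)$ tends to $0$. Therefore the oscillation of $A$ on
$$G_k(H^k(\gamma))=H^k(G(\gamma))$$
tends to $0$. Let $J$ be given by (P4) for the arc $G(\gamma)$. Every point of the long segment $H^k(J)$ is within $\lambda^{-k}$ of $H^k(G(\gamma))$. By (P1), for every $\epsilon>0$, the projection of $H^k(G(\gamma))$ is $\epsilon$-dense for large $k$. So $A$ is constant, and $A=0$ by Lemma \ref{const}.
\end{proof}

\subsection{The flow.}

A homeomorphism of a star with at least three branches fixes its center. Since $G$ has bounded displacement, it also preserves each branch. Thus $G$ fixes the singular points and is increasing on each regular unstable leaf and on each prong. In particular, all its periodic points are fixed. Leaves project injectively to $S$, so
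$$K:=B^{-1}(0)=\Fix(g)=\Per(g)=\Per(f).$$
This set is compact, contains $\Sigma$, differs from $S$, and $h(K)=\Fix(g^n)=K$. We put $U=S\setminus K$.

The formula $G^{m/n^k}=H^{-k}G^mH^k$ defines an action of $\ZZ[1/n]$ which preserves each unstable leaf and commutes with the deck group. Each $G^{1/n^k}$ is an increasing root of $G$, so it has the same fixed points as $G$ and moves the other points in the same direction. Hence $t\mapsto G^t(x)$ is strictly monotone when $G(x)\neq x$, and
$$\sup_x d(x,G^t(x))\leq\sup_x d(x,G^{1/n^k}(x))=\lambda^{-k}\max B\qquad\text{for }|t|\leq n^{-k}.$$
So $t\mapsto G^t$ is uniformly continuous for the uniform distance, and extends to a continuous flow. Its projection $(\psi_t)$ is an $n$-flow with $\psi_1=g$. By monotonicity, $\Fix(\psi_t)=K$ for $t\neq0$.

\medskip

\noindent{\bf Proof of item 1.} The flow orients $\mathcal F^u$ on $U$. This orientation is locally constant in flat charts, and it is preserved by $h$. Let $z\in U$ be periodic. Its stable and unstable leaves are dense, and they do not meet the compact invariant set $K$. In an open flat rectangle $P\subset S\setminus\Sigma$, the horizontal and vertical lines contained in these two leaves form a connected dense subset of $P\cap U$. So $P\cap U$ is connected and dense in $P$. The orientation therefore extends uniquely to $S\setminus\Sigma$, and $h$ preserves it.

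By monotonicity, the relation $HG=G^nH$ gives
\begin{equation}\label{sum}
\lambda B(x)=\sum_{i=0}^{n-1}B(g^i(h(x))).
\end{equation}
At a maximum of $B$, this yields $\lambda\leq n$. The closed form $du$ is now globally defined, and $h^*du=\lambda\,du$. Its cohomology class is nonzero, since $\int du\wedge ds\neq0$. So $\lambda$ is an eigenvalue of an automorphism of $H^1(S,\ZZ)$, hence an algebraic unit, and $\lambda\neq n$.

\medskip

\noindent{\bf Proof of item 2.} The map $f$ commutes with $\psi_t$ for $t\in\ZZ[1/n]$, hence for all $t$. Put $\varphi_t=\psi_{t/N}$ and $\tau=f\varphi_{-1}$. Then $\tau$ commutes with the flow, $\tau^N=\Id$ and $h\tau h^{-1}=\tau^n$. So $h$ normalizes the finite group $\langle\tau\rangle$, and some power $h^p$, $p\geq1$, commutes with $\tau$. Consequently $\tau$ maps local stable and unstable sets to sets of the same kind, that is, it preserves both foliations. By (P3) it multiplies each transverse measure by a constant, which is $1$ because $\tau$ has finite order. Hence $\tau$ is an isometry.

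\medskip

\noindent{\bf Proof of item 3.} At a minimum of $B$, \eqref{sum} gives $\lambda\min B\geq n\min B$. So $\min B=0$ and $K\neq\emptyset$.

Let $\ell$ be an unstable separatrix of a periodic point of $K$, and let $p\geq1$ satisfy $h^p(\ell)=\ell$. Suppose that $\ell\cap K=\emptyset$. Then $\ell$ is the orbit of a point $x$ under the flow. Writing $h^p(x)=\varphi_{t_0}(x)$, we get $h^p(\varphi_t(x))=\varphi_{n^pt+t_0}(x)$. So $h^p$ fixes the point of $\ell$ with parameter $t=t_0/(1-n^p)$. But $h^p$ acts on the open ray $\ell$ as multiplication by $\lambda^p$, a contradiction. Thus $K$ is admissible. \hfill$\square$

\section{Proof of Theorem \ref{Th2}.}\label{Pf2}

We will construct measures on the unstable leaves which are multiplied by $n$ under $h$, are locally finite outside $K$, and are infinite near $K$. The flow will move points at unit speed for these measures. We obtain them by summing weighted iterates of a given measure, as in the classical constructions of conformal measures. The series converges on one side because $\lambda<n$. On the other side it converges outside $K$, because the initial measure is carried by points whose orbits tend to $K$.

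\medskip

We first check that admissible sets exist. On the torus, some power of $h$ has an invariant set conjugate to a full shift, and a full shift contains infinite minimal sets. So $h$ has a nonempty compact invariant set without periodic points, and any such set is admissible. In higher genus, choose on each unstable separatrix of each singularity a point lying on the stable leaf of a singularity. This is possible by (P1). The union of $\Sigma$ and of the orbits of these finitely many points is compact and countable, and its only periodic points are those of $\Sigma$. So it is admissible.

\medskip

From now on $K$ is any admissible set and $U=S\setminus K$. For $x\notin\Sigma$, we denote by $x+r$ the point at signed distance $r$ from $x$ along the oriented unstable leaf. We use this notation only when the arc between the two points avoids $\Sigma$. A {\em side} is a sign $\sigma=\pm1$. We set
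$$\delta_j(x)=d(h^j(x),K),\qquad W=\{x\in S:\ \delta_j(x)\to0\text{ as }j\to+\infty\}.$$
The set $W$ contains $K$ and is a union of stable leaves.

\subsection{Orbits that stay close to $K$.}

Admissibility is used through the next lemma.

\begin{lemm}\label{branch}
Let $x\in W\setminus\Sigma$, let $\sigma$ be a side and $\epsilon>0$. There is $x'=x+\sigma r'\in W$, with $0<r'<\epsilon$, such that $\delta_j(x')\leq\delta_j(x)+\epsilon$ for all $j\geq0$.
\end{lemm}

\begin{proof}
Let $\eta=\epsilon/2$. It is enough to find $i\geq0$, $r\in(0,\eta)$ and $z\in W$ such that
\begin{itemize}
\item $\delta_j(z)\leq\eta$ for all $j\geq0$, and
\item $h^i(x)+\sigma r$ is joined to $z$ by a stable segment of length less than $\eta$.
\end{itemize}
Indeed, $x'=x+\sigma\lambda^{-i}r$ then belongs to $W$, and it satisfies $\delta_j(x')\leq\delta_j(x)+\eta$ for $j\leq i$ and $\delta_j(x')\leq2\eta$ for $j\geq i$.

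\smallskip

\noindent{\bf Case 1: the stable leaf of $x$ contains no periodic point.} By (P1), the forward orbit of $x$ accumulates at a regular point. Take a flat rectangle of diameter less than $\eta$ around it. Take two times $i\neq i'$ at which the orbit is in this rectangle, so large that $\delta_j(x)\leq\eta$ for $j\geq\min(i,i')$. The points $h^i(x)$ and $h^{i'}(x)$ are not on the same vertical line. Otherwise $h^{|i-i'|}$ would contract the stable leaf of $x$ into itself, and would have a fixed point there. Exchanging $i$ and $i'$ if necessary, we may assume that $h^{i'}(x)$ is on the side $\sigma$ of $h^i(x)$. We take $z=h^{i'}(x)$.

\smallskip

\noindent{\bf Case 2: $x$ is on the stable leaf of a periodic point $q$.} Since $x\in W$, we have $q\in K$. Choose a large $i$ such that $h^i(q)=q$ and $h^i(x)$ is very close to $q$ along the stable leaf. The unstable arc leaving $h^i(x)$ on the side $\sigma$ runs parallel to an unstable separatrix $\ell$ of $q$, within a flat quadrant at $q$. (It lies in $\ell$ if $x=q$.) By admissibility, $\ell$ contains a point $z\in K$ at an arbitrarily small distance $r>0$ from $q$ along $\ell$. These $i$, $r$, $z$ are as required.
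\end{proof}

\begin{lemm}\label{cantor}
Let $a\in K\setminus\Sigma$, let $\sigma$ be a side, and let $\epsilon>0$ be such that $a+\sigma\epsilon$ is defined. The open arc between $a$ and $a+\sigma\epsilon$ contains a nonempty compact set $C$ without isolated points such that
$$\max_C\delta_j\leq\epsilon\ \text{ for all }j\geq0,\qquad\text{and}\qquad\lim_{j\to+\infty}\max_C\delta_j=0 .$$
\end{lemm}

\begin{proof}
Lemma \ref{branch}, applied to $a$ and $\epsilon/2$, gives a point $x_0$. Let $F_0=\{x_0\}$. For $k\geq1$, form $F_k$ by adding to $F_{k-1}$, for each $x\in F_{k-1}$, a point $x'$ given by Lemma \ref{branch} with side $\sigma$ and constant $2^{-k-1}\epsilon$. Let $C$ be the closure of $\bigcup F_k$. It has no isolated point, and it lies between $x_0$ and $x_0+\sigma\epsilon/2$. For all $j,k\geq0$,
$$\max_C\delta_j\leq\max_{F_k}\delta_j+2^{-k-1}\epsilon .$$
The case $k=0$ gives the first assertion. The second follows because each $F_k$ is a finite subset of $W$.
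\end{proof}

\subsection{Measures on the leaves.}

A {\em leaf measure} on an open set $O\subset S\setminus\Sigma$ is a function $I\mapsto\nu(I)\in[0,\infty)$ on the unstable segments contained in $O$, possibly reduced to a point, which is additive under subdivision and depends continuously on the origin and the length of $I$. The main step is the following.

\begin{prop}\label{piece}
For every $m\geq1$ there is a leaf measure $\mu_m$ on $U$ such that:
\begin{enumerate}
\item[(i)] $\mu_m(h(I))=n\,\mu_m(I)$ for all $I$;
\item[(ii)] $\mu_m(I)\leq2^{-m}$ if $|I|\leq1$ and $d(I,K)>3/m$;
\item[(iii)] if $a\in K$, $d(a,\Sigma)\geq2/m$, and the arc $(a,a+\sigma/m]$ lies in $U$ for some side $\sigma$, then this arc contains a segment $I$ with $\mu_m(I)\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\epsilon=1/m$ and $K_m=\{a\in K: d(a,\Sigma)\geq2\epsilon\}$. This set is compact, and equals $K$ on the torus. If it is empty, we take $\mu_m=0$.

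Fix $a\in K_m$ and a side $\sigma$. Let $C$ be given by Lemma \ref{cantor}, and let $\kappa$ be a probability measure on $C$ without atoms. Use flat coordinates $(u,s)$ along the segment from $a$ to $a+\sigma\epsilon$, in which this segment is $[0,\epsilon]\times\{0\}$. Choose $\rho\in(0,\epsilon)$ so small that $C\subset(\rho,\epsilon-\rho)$ and the rectangle
$$R=[-\rho,\epsilon+\rho]\times[-2\rho,2\rho]$$
is embedded in $S\setminus\Sigma$. Let $V=[-\rho,\rho]^2$, and let $Y$ be the projection of $K\cap V$ to the $s$-axis. For a parameter $\theta\in(0,\rho)$, set
$$\beta(s)=\max\bigl(0,\ 1-\operatorname{dist}(s,Y)/\theta\bigr).$$
Placing the measure $\beta(s)\kappa$ on the horizontal line of $R$ at height $s$, and nothing outside $R$, defines a leaf measure on $S\setminus\Sigma$. If $a'=(u,s)\in K\cap V$, then $\beta(s)=1$ and the open arc between $a'$ and $a'+\sigma\epsilon$ contains $C\times\{s\}$.

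For each of the two sides, cover $K_m$ by finitely many of the squares $V$. Let $\nu$ be the sum of the corresponding leaf measures, all taken with the same small $\theta$. Let $Z$ be the union of the compact sets $C\times\operatorname{supp}\beta$, which carries $\nu$. We have three estimates.

\begin{enumerate}
\item[(a)] There is $M$, {\em independent of $\theta$}, such that $\nu(I)\leq M(|I|+1)$. Indeed $\beta\leq1$, and $I$ meets each rectangle in at most $|I|/\epsilon+2$ arcs.
\item[(b)] For $j\geq0$, we have $\max_Z\delta_j\leq3\epsilon$, and $\max_Z\delta_j\to0$ as $j\to+\infty$. This follows from Lemma \ref{cantor}, since each point of $Z$ is joined to one of the sets $C$ by a stable segment of length at most $2\epsilon$.
\item[(c)] For $j\geq0$, we have $\max_Z\delta_{-j}\leq\epsilon+\lambda^j\theta$. Indeed, each point of $Z$ is joined to $K$ by a stable segment of length at most $\theta$, followed by an unstable segment of length at most $\epsilon$.
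\end{enumerate}

For an unstable segment $I\subset U$, we define
$$\mu_m(I)=\sum_{j\in\ZZ}n^j\,\nu(h^{-j}(I)).$$
The term of index $j$ vanishes unless $I$ meets $h^j(Z)$. By (b), only finitely many terms with $j\geq0$ are nonzero when $I$ stays in a compact subset of $U$. By (a), for $j>0$ and $|I|\leq1$, the term of index $-j$ is at most $2M(\lambda/n)^j$. Since $\lambda<n$, the series converges locally uniformly. So $\mu_m$ is a leaf measure on $U$. It satisfies (i) by a shift of the index, and (iii) because $\mu_m\geq\nu$.

It remains to choose $\theta$. First take $j_0$ with $2M\sum_{j>j_0}(\lambda/n)^j\leq2^{-m}$, and then $\theta$ with $\lambda^{j_0}\theta\leq\epsilon$. By (b) and (c), the sets $h^j(Z)$ with $j\geq-j_0$ are all within $3\epsilon$ of $K$. This gives (ii).
\end{proof}

By (ii), $\mu=\sum_m\mu_m$ converges locally uniformly. So it is a leaf measure on $U$, and $\mu(h(I))=n\mu(I)$.

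\begin{lemm}\label{mass}
{\bf 1.} Every nondegenerate unstable segment in $U$ has positive $\mu$-measure, and every unstable half-leaf in $U$ has infinite $\mu$-measure.

{\bf 2.} Let $I_k\subset U$ be unstable segments whose lengths are bounded below by a positive constant. If an endpoint of $I_k$ converges to a point $a\in K$, then $\mu(I_k)\to\infty$.
\end{lemm}

\begin{proof}
An admissible set contains regular points, so some $K_m$ is nonempty. Consider one of the rectangles $R$ used for this $m$. Since $0\in Y$, we have $\beta>1/2$ near $0$. By (P1), there is $L$ such that every unstable segment of length at least $L$ crosses $R$ from side to side at a height where $\beta>1/2$. If such a segment lies in $U$, its $\mu$-measure is at least $1/2$. Together with $\mu(h(I))=n\mu(I)$, this proves item 1.

Suppose that item 2 fails. After passing to a subsequence and shortening the segments, we may assume that $\mu(I_k)$ is bounded and that $I_k$ converges to a short nondegenerate unstable arc $I$ starting at $a$, with $I\setminus\{a\}$ disjoint from $\Sigma$. The arc $I$ is not contained in $K$. Take a component of $I\setminus K$, and let $a'\in K$ be its endpoint on the side of $a$. The point $a'$ is regular, because $K$ accumulates at each singularity along each unstable separatrix. So (iii) applies to $a'$ for all large $m$. Summing over $m$, we find segments $I'\subset I\cap U$ with $\mu(I')$ arbitrarily large. Each of them is a limit of subsegments of the $I_k$. This contradicts the continuity of $\mu$.
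\end{proof}

\subsection{End of the proof of Theorem \ref{Th2}.}

For $x\in U$, let $\ell(x)$ be the maximal open unstable arc through $x$ contained in $U$. Each of its two ends is either a point of $K$ or a half-leaf. By Lemma \ref{mass}, the signed $\mu$-measure of the segment from $x$ to $y$ defines an increasing homeomorphism from $\ell(x)$ onto $\RR$. Let $\varphi_t(x)$ be the point $y$ where it takes the value $t$. On $K$, we set $\varphi_t=\Id$.

Additivity of $\mu$ gives $\varphi_{t+t'}=\varphi_t\varphi_{t'}$. The map $(t,x)\mapsto\varphi_t(x)$ is continuous on $\RR\times U$, because $\mu$ is continuous and strictly increasing along leaves. Now let $x_k\in U$ converge to $a\in K$, and let $(t_k)$ be bounded. The segment from $x_k$ to $\varphi_{t_k}(x_k)$ has bounded $\mu$-measure. By item 2 of Lemma \ref{mass} its length tends to $0$, so $\varphi_{t_k}(x_k)\to a$. Thus $(\varphi_t)$ is a continuous flow on $S$.

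Since $h$ preserves the orientation of $\mathcal F^u$ and multiplies $\mu$ by $n$, we have $h\varphi_th^{-1}=\varphi_{nt}$. The map $f=\varphi_1$ satisfies $hfh^{-1}=f^n$ and $\Fix(f)=\Per(f)=K\neq S$. So it has infinite order, and the action is faithful. \hfill$\square$

\section{Proof of Theorem \ref{Th3}.}\label{Pf3}

Suppose that the action is faithful, and write $f=\tau\varphi_1$ as in Theorem \ref{Th1}. In item 1, $\varphi_1=\tau^{-1}f$ has the same regularity as $f$. In items 2 and 3, we replace $f$ by a power and rescale time. So in all cases we may assume that $f=\varphi_1$. The results of Section \ref{Pf1} then hold with $g=f$ and with $G$ the time one of the lifted flow. We keep the notations $K$, $U$, $W$. We denote by $I_x$ the arc of the orbit from $x$ to $f(x)$, whose flat length is $B(x)$.

\medskip

\noindent{\bf Proof of item 1.} Since $\varphi_{n^{-k}}=h^{-k}fh^k$, and short unstable arcs realize the distance, we have for large $k$ and all $x$
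\begin{equation}\label{speed}
d(x,\varphi_{n^{-k}}(x))=\lambda^{-k}B(h^k(x)).
\end{equation}
Note also that $x\in W$ if and only if $B(h^k(x))\to0$.

Let $a\in K$, let $\ell$ be a half-leaf in the stable leaf of $a$, and let $x\in\ell$. Then $B(h^k(x))\to0$. If $f$ is Lipschitz at $x$, then \eqref{speed} and the commutation of $f$ with the flow give
$$B(h^k(f(x)))=\lambda^kd\bigl(f(x),f(\varphi_{n^{-k}}(x))\bigr)=O\bigl(B(h^k(x))\bigr)\longrightarrow0 .$$
Suppose instead that $f$ is $\alpha$-H\"older, with $\alpha\leq1$. The point $h^k(x)$ is at distance $O(\lambda^{-k})$ from the fixed point $h^k(a)$ of $f$, so $B(h^k(x))=O(\lambda^{-k\alpha})$. The same computation gives
$$B(h^k(f(x)))=O\bigl(\lambda^{k(1-\alpha-\alpha^2)}\bigr)\longrightarrow0 .$$
In both cases, $f(x)\in W$ for all but countably many $x\in\ell$.

By Lemma \ref{stable} and (P4), there is a nondegenerate unstable segment $J$, each point of which is on the stable leaf of a point of $f(\ell)$. A stable leaf meets $J$ in a countable set, so $J\setminus W$ is countable. But by (P1) and Baire's theorem, the points with dense forward orbit form a residual subset of $J$, and none of them is in $W$. This is a contradiction.

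\medskip

\noindent{\bf Proof of item 2.} Here $S=\TT^2$, and the unstable leaves are $C^1$ curves tangent to a continuous line field $E^u$. Fix a Riemannian metric, and let $b(x)$ be the Riemannian length of $I_x$. The function $b$ is continuous, and positive on $U$. For a $C^1$-diffeomorphism $F$ preserving $\mathcal F^u$, let $\overline F(x)$ be the mean value of $\|DF|_{E^u}\|$ on $I_x$ with respect to arc length (its value at $x$ if $x\in K$). This is a continuous positive function on $\TT^2$. The arc $h(I_x)$ is the union of the consecutive arcs $f^i(I_{h(x)})$, $0\leq i<n$. So
$$b(x)\,\overline h(x)=b(h(x))\sum_{i=0}^{n-1}\overline{f^i}(h(x)).$$
Hence $\log b\circ h-\log b$ is the restriction to $U$ of a function $\xi$ which is continuous on all of $\TT^2$.

Let $\epsilon>0$ and $z\in U$. Choose $\eta>0$ such that $|\xi(x)-\xi(y)|<\epsilon$ for $\eta$-close points $x,y$, and such that the closed $\eta$-ball $\Delta$ around $z$ lies in $U$. By the specification property \cite{Bow}, there is $M$ such that, for all $x$ and $k$, some point $y\in\Delta$ satisfies:
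\begin{itemize}
\item $h^{M+j}(y)$ is $\eta$-close to $h^j(x)$ for $0\leq j\leq k$, and
\item $h^{2M+k}(y)\in\Delta$.
\end{itemize}
The sum of $\xi$ along the first $2M+k$ points of the orbit of $y$ telescopes, and $\log b$ is bounded on $\Delta$. Therefore $|\sum_{j<k}\xi(h^j(x))|\leq\epsilon k+C_\epsilon$, with $C_\epsilon$ independent of $x$ and $k$. That is,
$$b(h^k(x))\geq e^{-\epsilon k-C_\epsilon}\,b(x)\qquad\text{for all }x\in U,\ k\geq0 .$$

The arc $h^k(I_z)$ is the union of $n^k$ consecutive arcs $I_y$, with $y\in h^k(I_z)$. So its Riemannian length is at least $n^ke^{-\epsilon k-C_\epsilon}\min_{I_z}b$. On the other hand, its flat length is $\lambda^kB(z)$. By compactness, unstable segments of flat length at most $1$ have bounded Riemannian length. Thus $ne^{-\epsilon}\leq\lambda$ for every $\epsilon>0$, which contradicts $\lambda<n$.

\medskip

\noindent{\bf Proof of item 3.} Lengths, norms and distances now refer to a Riemannian metric.

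\medskip

\noindent{\bf Case 1: some ergodic $h$-invariant measure on $K$ has a positive Lyapunov exponent.} We use Pesin's unstable manifold theorem, with the usual distortion estimate (see \cite{BP}). Through almost every point $a$ there is an embedded $C^1$ disc $\Gamma$ of positive dimension, whose backward iterates have diameters tending to $0$ exponentially. Moreover, the ratio of the Jacobians of $h^{-k}|_\Gamma$ at any two points of $\Gamma$ is bounded by a constant $C$ independent of $k\geq0$.

Take such a point $a\in K$. After shrinking, $\Gamma$ lies in the local unstable leaf of $a$, so it is an arc. As $K$ contains no nondegenerate unstable segment, $\Gamma$ contains an arc $[a',y]$ with $a'\in K$ and $(a',y]\subset U$. Replacing $f$ by $f^{-1}$ if necessary, we assume that $f$ moves the points of $(a',y]$ away from $a'$.

Let $x\in(a',y)$. For large $k$, the arc $f^{n^k}([a',x])$ contains $[a',y]$. Equivalently,
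$$f\bigl(h^{-k}([a',x])\bigr)\supset h^{-k}([a',y]).$$
By the distortion estimate,
$$\operatorname{length}[a',y]\leq C\,\max\|Df\|\,\operatorname{length}[a',x].$$
This is false when $x$ is close to $a'$.

\medskip

\noindent{\bf Case 2: no such measure exists.} By the semi-uniform subadditive ergodic theorem \cite{Sc}, the growth rate of $\max_K\|Dh^p\|$ is the supremum of the top Lyapunov exponents of the ergodic measures on $K$. Hence $n^{-p}\max_K\|Dh^p\|\to0$. We now compare displacements, following the method of Bonatti \cite{Bo} and McCarthy \cite{McC} which is also used in \cite{GL2}.

Let $K'$ be the compact invariant set of non-isolated points of $K$, and let $a\in K'$. Since $a$ is a non-isolated fixed point of $f$, the number $1$ is an eigenvalue of $D_af$. The map $(D_af)^{n^k}$ is conjugate to $D_{h^{-k}(a)}f$, so its determinant stays away from $0$ and $\infty$. As $f$ preserves orientation, $\det D_af=1$. So $D_af=\Id+Q_a$, with $Q_a^2=0$ and $\|Q_a\|$ bounded on $K'$.

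Let $p\geq1$, $m=n^p$ and $a'=h^p(a)$. Differentiating $h^pf=f^mh^p$ gives $D_ah^p\,Q_a=m\,Q_{a'}\,D_ah^p$. The linear map
$$T=\sum_{i=0}^{m-1}(D_{a'}f)^i=m\Bigl(\Id+\frac{m-1}2Q_{a'}\Bigr)$$
is invertible, and
$$T^{-1}D_ah^p=\frac1m\,D_ah^p\Bigl(\Id-\frac{m-1}{2m}Q_a\Bigr).$$
We fix $p$ such that this map has norm at most $1/4$ for all $a\in K'$.

Work in charts at $a$ and $a'$, and write $w(z)=f(z)-z$. For $z\to a$ and $z'=h^p(z)$, we have
$$f^m(z')-z'=\sum_{i=0}^{m-1}\bigl(f^i(f(z'))-f^i(z')\bigr)=(T+o(1))\,w(z')$$
and
$$f^m(z')-z'=h^p(f(z))-h^p(z)=(D_ah^p+o(1))\,w(z).$$
By compactness of $K'$, for all $z$ in a neighborhood of $K'$,
\begin{equation}\label{half}
\operatorname{dist}\bigl(h^p(z),f(h^p(z))\bigr)\leq\tfrac12\operatorname{dist}(z,f(z)).
\end{equation}

Choose $a\in K$ and a point $x\in U$ on its unstable leaf. The backward orbit of $a$ accumulates only on $K'$. This is clear if $a$ is not periodic, and it follows from admissibility if $a$ is periodic. So $x_k=h^{-kp}(x)$ tends to $K'$. By \eqref{half}, the positive numbers $\operatorname{dist}(x_k,f(x_k))$ eventually at least double at each step. This is impossible on a compact surface. \hfill$\square$

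\section{Proof of the Corollaries.}

Corollary \ref{cor1} is the combination of Theorems \ref{Th1} and \ref{Th2}.

For the other two, suppose that an element $h'=h^kf^t$ of a faithful action is pseudo-Anosov, where $k\in\ZZ$ and $t\in\ZZ[1/n]$. If $k=0$, then $h'$ is conjugate to its $n$-th power. This is impossible, since its topological entropy is positive and finite. Replacing $h'$ by its inverse if necessary, we assume that $k>0$. Then $h'fh'^{-1}=f^{n^k}$. So $\langle f,h'\rangle$ is a faithful action of $BS(1,n^k)$, and it is a subgroup of index $k$ in $\langle f,h\rangle$.

\medskip

\noindent{\bf Proof of Corollary \ref{cor2}.} In genus at least $2$, the singular set of $h'$ is finite and nonempty. We apply Theorem \ref{Th1} to $\langle f,h'\rangle$. The flow fixes the singular set pointwise, and the isometry $\tau$ preserves it. So this set is invariant under $\langle f,h'\rangle$. Since this subgroup has finite index, the whole group has a finite orbit. When $h'=h$, the set $\Sigma$ itself is invariant.

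On the torus, $h$ preserves an orientation of $\mathcal F^u$, because its expanding eigenvalue is positive. We apply Theorem \ref{Th2} to a nonempty compact invariant set $K$ without periodic points. A finite orbit would consist of $h$-periodic points of $\Per(f)=K$, so there is none. \hfill$\square$

\medskip

\noindent{\bf Proof of Corollary \ref{cor3}.} By Hiraide \cite{Hi} and Lewowicz \cite{Le}, the sphere has no expansive homeomorphism, and an expansive homeomorphism $h'$ of any other closed oriented surface is pseudo-Anosov in the topological sense used here. Item 3 of Theorem \ref{Th3}, applied to $\langle f,h'\rangle$, gives a contradiction. \hfill$\square$

\begin{thebibliography}{BMNR}

\bibitem[AGRX]{AGRX} J. Alonso, N. Guelman, C. Rivas, J. Xavier, {\em On some planar Baumslag-Solitar actions}, Groups Geom. Dyn., doi:10.4171/GGD/828; arXiv:1703.09102.

\bibitem[AGX]{AGX} J. Alonso, N. Guelman, J. Xavier, {\em Actions of solvable Baumslag-Solitar groups on surfaces with (pseudo)-Anosov elements}, Discrete Contin. Dyn. Syst. 35 (2015); arXiv:1310.2465.

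\bibitem[BP]{BP} L. Barreira, Ya. Pesin, {\em Nonuniform hyperbolicity}, Cambridge University Press, 2007.

\bibitem[Bo]{Bo} C. Bonatti, {\em Un point fixe commun pour des diff\'eomorphismes commutants de $S^2$}, Ann. of Math. 129 (1989).

\bibitem[BMNR]{BMNR} C. Bonatti, I. Monteverde, A. Navas, C. Rivas, {\em Rigidity for $C^1$ actions on the interval arising from hyperbolicity I: solvable groups}, Math. Z. 286 (2017).

\bibitem[BHW]{BHW} J. Bowden, S. Hensel, R. Webb, {\em Towards the boundary of the fine curve graph}, arXiv:2402.18948.

\bibitem[Bow]{Bow} R. Bowen, {\em Periodic points and measures for Axiom A diffeomorphisms}, Trans. Amer. Math. Soc. 154 (1971).

\bibitem[BW]{BW} L. Burslem, A. Wilkinson, {\em Global rigidity of solvable group actions on $S^1$}, Geom. Topol. 8 (2004).

\bibitem[FLM]{FLM} B. Farb, A. Lubotzky, Y. Minsky, {\em Rank-1 phenomena for mapping class groups}, Duke Math. J. 106 (2001).

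\bibitem[FM]{FM} B. Farb, D. Margalit, {\em A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach, V. Po\'enaru, {\em Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem[GL1]{GL1} N. Guelman, I. Liousse, {\em Actions of Baumslag-Solitar groups on surfaces}, Discrete Contin. Dyn. Syst. 33 (2013), 1945--1964.

\bibitem[GL2]{GL2} N. Guelman, I. Liousse, {\em Any Baumslag-Solitar action on surfaces with a pseudo-Anosov element has a finite orbit}, Ergodic Theory Dynam. Systems 39 (2019), 3353--3364; arXiv:1703.09037.

\bibitem[Hi]{Hi} K. Hiraide, {\em Expansive homeomorphisms of compact surfaces are pseudo-Anosov}, Osaka J. Math. 27 (1990).

\bibitem[HX]{HX} S. Hurtado, J. Xue, {\em Global rigidity of some abelian-by-cyclic group actions on $\TT^2$}, Geom. Topol. 25 (2021); arXiv:1909.10112.

\bibitem[Le]{Le} J. Lewowicz, {\em Expansive homeomorphisms of surfaces}, Bol. Soc. Brasil. Mat. 20 (1989).

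\bibitem[McC]{McC} A. McCarthy, {\em Rigidity of trivial actions of abelian-by-cyclic groups}, Proc. Amer. Math. Soc. 138 (2010).

\bibitem[Sc]{Sc} S. Schreiber, {\em On growth rates of subadditive functions for semiflows}, J. Differential Equations 148 (1998).

\bibitem[St]{St} K. Strebel, {\em Quadratic differentials}, Springer, 1984.

\end{thebibliography}

\end{document}
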